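\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\n}[1]{\Vert #1\Vert}

\begin{document}

\title[A short proof of unconditional uniqueness]
{A short proof of unconditional uniqueness for the energy-supercritical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q55, 35A02}
\keywords{Energy-supercritical NLS, unconditional uniqueness, Volterra equation,
multilinear estimates}

\begin{abstract}
X. Chen, Shen and Zhang proved that the energy-supercritical cubic and quintic
nonlinear Schr\"odinger equations on $\R^d$ and $\T^d$ have at most one solution
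that is continuous in the critical Sobolev space. We give an elementary proof,
valid for every odd power. The nonlinearity of any such solution satisfies a
linear Volterra equation, which forces it into $L^1_tH^{s_c}$. Uniqueness follows
by subtracting two of these equations. The proof needs no Gross--Pitaevskii
hierarchy, no $U$-$V$ spaces, no decoupling and no local existence theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Lambda^d$ be $\R^d$ or $\T^d=(\R/2\pi\Z)^d$, and let $p\geq3$ be an odd
integer. This paper concerns the Cauchy problem for the nonlinear Schr\"odinger
equation (NLS)
\begin{equation}\label{nls}
\begin{cases}
i\partial_tu=-\Delta u+F(u),\qquad (t,x)\in[0,T_0]\times\Lambda^d,\\
u(0)=u_0,
\end{cases}
\end{equation}
where $F(u)=\pm|u|^{p-1}u$. On $\R^d$, the dilation
$u\mapsto\lambda^{2/(p-1)}u(\lambda^2t,\lambda x)$ takes solutions to solutions
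and fixes the $\dot H^{s_c}$ norm of the datum, with
\[
s_c=\frac d2-\frac2{p-1}.
\]
The equation is energy-supercritical when $s_c>1$. This means $d\geq5$ for the
cubic equation and $d\geq4$ for the quintic one. In the supercritical regime even
defocusing solutions can blow up \cite{MRRS}, and one would like to know that no
other solution in the critical class shares their datum. We prove the following
theorem. For $p=3$ and $p=5$ it is the main theorem of X. Chen, Shen and Zhang
\cite[Theorem 1.1]{CSZ}.

\begin{theorem}\label{thm:main}
Let $p\geq3$ be odd and $s_c>1$. For either sign of $F$, problem \eqref{nls} has
at most one solution in $C([0,T_0];H^{s_c}(\T^d))$ when $\Lambda=\T$, and at most
one solution in $C([0,T_0];\dot H^{s_c}(\R^d))$ when $\Lambda=\R$.
\end{theorem}

Uniqueness of this kind, with no auxiliary space-time norm, is called
unconditional, following Kato \cite{Kato}. On $\R^d$ it can be obtained from the
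endpoint Strichartz estimate; see \cite{CKSTT} and \cite[Appendix C]{CSZ}. That
estimate fails on $\T^d$, so the torus is the main case.

The first critical results on tori came from the Gross--Pitaevskii (GP)
hierarchy. Its uniqueness theory was begun by Erd\H{o}s, Schlein and Yau
\cite{ESY}, and was recast by Klainerman and Machedon \cite{KM} and by T. Chen,
Hainzl, Pavlovi\'c and Seiringer \cite{CHPS}. Herr and Sohinger \cite{HS} applied
it to the periodic NLS above the critical regularity, a range that Kishimoto
\cite{Kis} later treated by normal forms. X. Chen and Holmer reached the
energy-critical equations on $\T^3$ \cite{CH19} and $\T^4$ \cite{CH22}. On $\T^4$
they replaced the $L^1_tH^\sigma$ multilinear estimates of the earlier papers,
which fail there, by estimates in the $U$-$V$ spaces of \cite{HTT}. This called
for new combinatorics. The proof in \cite{CSZ} follows that scheme and builds the
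combinatorics for the quintic hierarchy.

Two papers of 2026 dispense with the hierarchy on tori. Luo and Zheng \cite{LZ2}
treat the cubic equation in $H^{1/2}(\T^3)$, having treated $\R^3$ by a Born-type
Duhamel expansion in \cite{LZ1}. X. Chen, Holmer and Shen \cite[Section 2]{CHS}
give a simplified proof in the energy-critical cases, and note that its stability
lemma extends to other powers and regularities. Both papers show that
$\Phi(t-\tau)u(\tau)$ does not depend on $\tau$, where $\Phi$ is the flow of
strong solutions. The argument of \cite{CHS} is the shortest earlier route to
Theorem \ref{thm:main} that we know. It requires constructing $\Phi$ and proving
that $\Phi$ is Lipschitz in a weaker norm. For these steps it quotes the $U$-$V$
multilinear estimates of \cite{CH22,CSZ}. Those rest on the duality theory of the
$U$-$V$ spaces and on the Strichartz estimates obtained from $\ell^2$ decoupling
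\cite{BD,KV}.

Here the free flow takes the place of $\Phi$, and the only dispersive input is one
estimate for products of free waves. We prove that estimate in full. The results
used without proof are textbook ones: Sobolev embedding, Riesz--Thorin
interpolation, Poisson summation and Minkowski's lattice point theorem.

\section{Proof of the Main Theorem}

\subsection{Outline of the Proof}

Write $s=s_c$. Our unknown is $F(u)$ rather than $u$. Let
\[
F'(z)w=\pm\Big(\frac{p+1}2|z|^{p-1}w+\frac{p-1}2|z|^{p-3}z^2\overline w\Big)
\]
be the real derivative of $F$, and define the real-linear operator
\[
A_t(\phi)h=F'(e^{it\Delta}\phi)\big(-ie^{it\Delta}h\big).
\]
Differentiating $F(e^{i(t-\tau)\Delta}u(\tau))$ in $\tau$ gives, formally,
\begin{equation}\label{volterra}
F(u(t))=F(e^{it\Delta}u_0)+\int_0^tA_{t-\tau}(u(\tau))F(u(\tau))\,d\tau .
\end{equation}
For fixed $\tau$, every factor in the integrand is a free wave in $t$. We can
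therefore use dispersion without knowing any space-time bound for $u$. The proof
has two parts.

\smallskip
\textbf{Part 1: The Regularity Part.}
We read \eqref{volterra} as a linear equation for $F(u)$. On a short interval, its
integral operator has small norm on both $L^1_tH^{s-2}$ and $L^1_tH^s$. The
unknown lies in the first space by Sobolev embedding, and the source term lies in
the second. In Section \ref{sec:reg} we deduce that $F(u)\in L^1_tH^s$. The
difference of two copies of \eqref{volterra} can then be estimated in $L^1_tH^s$,
and it vanishes.

\smallskip
\textbf{Part 2: The Estimate Part.}
In Section \ref{sec:est} we bound a product of $p$ free waves in $L^1_tH^\sigma$,
for $\sigma=s-2$ and $\sigma=s$. The two factors of highest frequency are placed
in $L^4_x$ after localization to cubes. Because $s>1$, all the Strichartz norms
that arise lie in the range covered by a plain $TT^*$ argument.

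\smallskip
Several ingredients have a history. Equation \eqref{volterra} is one Duhamel step
for a tensor power of $u$, restricted to the diagonal. The bound
$F(u)\in L^1_tH^s$ is the analogue of the space-time condition of \cite{KM}, and
the interaction term of the hierarchy is treated as an unknown in \cite{CP}. Pairs
of $L^1_tH^\sigma$ estimates, one rough and one regular, appear in
\cite{CHPS,HS,CH19}. Gaining regularity from an operator that contracts in two
norms is a classical device; \cite{LZ2} applies it to a different operator to get
an $L^2_tL^6_x$ bound. Localization to cubes goes back to \cite{Bou} and is used
as in \cite{HTT,KV,CSZ}. What we add is that the single equation \eqref{volterra}
suffices, and that for $s>1$ the critical $L^1_tH^\sigma$ estimates hold for
elementary reasons.

\subsection{The Uniqueness for NLS}

We treat the two domains together. Put $[\xi]=|\xi|$ for $\xi\in\R^d$ when
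$\Lambda=\R$, and $[\xi]=\max(1,|\xi|)$ for $\xi\in\Z^d$ when $\Lambda=\T$. For
$|\sigma|<d/2$, let $H^\sigma$ be the Hilbert space with norm
$\n{[\xi]^\sigma\hat f}_{L^2}$. Thus \emph{$H^\sigma$ means the homogeneous space
on $\R^d$} from now on. We abbreviate $L^1([0,T];H^\sigma)$ to $L^1_TH^\sigma$.

The spectrum of a function is the support of its spatial Fourier transform. For
$N>0$, let $P_{\leq N}$ be the sharp Fourier projection to $[\xi]\leq N$, and set
$P_{>N}=1-P_{\leq N}$ and $P_N=P_{\leq N}-P_{\leq N/2}$. Dyadic numbers are the
powers $2^j$, with $j\in\Z$ on $\R^d$ and $j\geq0$ on $\T^d$.

Sobolev embedding gives the standard product estimate (Lemma \ref{lem:product})
\begin{equation}\label{product}
\n{f_1\cdots f_p}_{H^{s-2}}\lesssim\prod_{j=1}^p\n{f_j}_{H^s}.
\end{equation}
Hence $F:H^s\to H^{s-2}$ is a continuous real polynomial map, and in particular is
$C^1$. It follows that $u\in C([0,T_0];H^s)$ solves \eqref{nls} in distributions
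exactly when
\begin{equation}\label{duhamel}
u(t)=e^{it\Delta}u_0-i\int_0^te^{i(t-\tau)\Delta}F(u(\tau))\,d\tau,
\end{equation}
the integral being taken in $H^{s-2}$.

A \emph{free wave} is a function $e^{it\Delta}f$ or $e^{-it\Delta}f$. Complex
conjugates and Fourier projections of free waves are free waves. The $H^\sigma$
norm of a free wave does not depend on $t$, so we omit $t$ from it.

The theorem rests on two propositions. The first is proved in Section
\ref{sec:est}.

\begin{proposition}\label{prop:multi}
Let $\sigma\in\{s-2,s\}$. If $u_1,\dots,u_p$ are free waves in $H^s$ and $u_1$
also lies in $H^\sigma$, then
\[
\n{u_1\cdots u_p}_{L^1_1H^\sigma}\lesssim
\n{u_1}_{H^\sigma}\prod_{j=2}^p\n{u_j}_{H^s}.
\]
\end{proposition}

Replacing $\phi$ by $\psi$ one factor at a time, we obtain, for $\phi,\psi\in H^s$
and $h\in H^s\cap H^\sigma$,
\begin{equation}\label{lipschitz}
\n{A_t(\phi)h-A_t(\psi)h}_{L^1_1H^\sigma}\lesssim
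(\n{\phi}_{H^s}+\n{\psi}_{H^s})^{p-2}\n{\phi-\psi}_{H^s}\n{h}_{H^\sigma}.
\end{equation}
The second proposition is derived from the first in Section \ref{sec:reg}.

\begin{proposition}\label{prop:reg}
Let $u\in C([0,T_0];H^s)$ solve \eqref{nls}. For all sufficiently small $T>0$, we
have $F(u)\in L^1_TH^s$, equation \eqref{volterra} holds on $[0,T]$, and
\begin{equation}\label{smallu}
\int_0^T\n{A_t(u(\tau))h}_{H^s}\,dt\leq\tfrac14\n{h}_{H^s}
\qquad(0\leq\tau\leq T,\ h\in H^s).
\end{equation}
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $u$ and $v$ be solutions with the same datum, both bounded by $C_0$ in $H^s$.
By Proposition \ref{prop:reg}, the quantity
\[
D=\n{F(u)-F(v)}_{L^1_TH^s}
\]
is finite for small $T\leq1$. By \eqref{duhamel}, $\n{u(t)-v(t)}_{H^s}\leq D$ on
$[0,T]$. Subtracting the two equations \eqref{volterra} gives
\begin{align*}
F(u(t))-F(v(t))={}&\int_0^tA_{t-\tau}(u(\tau))\big(F(u(\tau))-F(v(\tau))\big)\,d\tau\\
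&+\int_0^t\big(A_{t-\tau}(u(\tau))-A_{t-\tau}(v(\tau))\big)F(v(\tau))\,d\tau .
\end{align*}
Take the $L^1_TH^s$ norm and integrate in $t$ before $\tau$. By \eqref{smallu} and
\eqref{lipschitz},
\[
D\leq\tfrac14D+CC_0^{p-2}\n{F(v)}_{L^1_TH^s}\,D .
\]
Since $\n{F(v)}_{L^1_TH^s}\to0$ as $T\to0$, we get $D=0$ for small $T$. Thus $u=v$
on $[0,T]$.

By continuity there is a largest $t_*\leq T_0$ such that $u=v$ on $[0,t_*]$. If
$t_*<T_0$, the same argument started at $t_*$ contradicts its maximality.
\end{proof}

\section{Regularity of the Nonlinearity}\label{sec:reg}

\subsection{The Volterra Equation}

We first justify the computation behind \eqref{volterra} when the forcing term is
regular.

\begin{lemma}\label{lem:chain}
Let $z_0\in H^s$, $g\in L^1_TH^s$ and
$z(t)=e^{it\Delta}z_0-i\int_0^te^{i(t-\tau)\Delta}g(\tau)\,d\tau$. Then for
$0\leq t\leq T$,
\[
F(z(t))=F(e^{it\Delta}z_0)+\int_0^tA_{t-\tau}(z(\tau))g(\tau)\,d\tau
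\quad\text{in }H^{s-2}.
\]
\end{lemma}

\begin{proof}
The curve $\zeta(\tau)=e^{i(t-\tau)\Delta}z(\tau)$ is absolutely continuous in
$H^s$, with derivative $-ie^{i(t-\tau)\Delta}g(\tau)$. Since $F:H^s\to H^{s-2}$ is
$C^1$, we have $F(\zeta(t))-F(\zeta(0))=\int_0^tF'(\zeta)\zeta'\,d\tau$.
\end{proof}

Next we show that the kernel is small on short intervals.

\begin{lemma}\label{lem:small}
For each $u_0\in H^s$ there are $\eta,T\in(0,1]$ such that
\[
\n{A_t(\phi)h}_{L^1_TH^\sigma}\leq\tfrac14\n{h}_{H^\sigma}
\]
whenever $\n{\phi-u_0}_{H^s}\leq\eta$, $\sigma\in\{s-2,s\}$ and
$h\in H^s\cap H^\sigma$.
\end{lemma}

\begin{proof}
Choose $\eta$ so small that the left side of \eqref{lipschitz} is at most
$\frac18\n{h}_{H^\sigma}$ for all $\phi,\psi$ within $\eta$ of $u_0$. Fix one such
$\psi$ with $\hat\psi$ bounded and supported in some set $[\xi]\leq N$. It is
enough to show that $\n{A_t(\psi)h}_{H^\sigma}\leq C_\psi\n{h}_{H^\sigma}$ for all
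$t$, because we can then take $T\leq1/(8C_\psi)$.

The coefficients of $A_t(\psi)$ have spectrum in $[\xi]\leq pN$, and their Fourier
transforms are bounded in $L^1$. Acting on $P_{>2pN}h$, they change $[\xi]$ by at
most a factor of $2$, so Young's inequality gives the bound. For $P_{\leq2pN}h$,
both the input and the output have bounded spectrum. As $s-2\leq\sigma\leq s$, the
bound then follows from \eqref{product}.
\end{proof}

\subsection{Gain of Two Derivatives}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:reg}}]
Take $\eta$ and $T$ from Lemma \ref{lem:small}, and decrease $T$ so that
$\n{u(t)-u_0}_{H^s}\leq\eta/2$ on $[0,T]$. This gives \eqref{smallu}. For all
large $N$ we also have $\n{P_{\leq N}u(t)-u_0}_{H^s}\leq\eta$ on $[0,T]$.

For $R\geq1$ define
\[
\n{h}_{(R)}=\big\Vert\min\big([\xi]^s,R^2[\xi]^{s-2}\big)\hat h\big\Vert_{L^2}.
\]
This norm is at most $\min(\n{h}_{H^s},R^2\n{h}_{H^{s-2}})$, and it increases to
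$\n{h}_{H^s}$ as $R\to\infty$. Let $h\in H^s$ and $\n{\phi-u_0}_{H^s}\leq\eta$.
Lemma \ref{lem:small}, applied to $P_{\leq R}h$ with $\sigma=s$ and to $P_{>R}h$
with $\sigma=s-2$, gives
\begin{equation}\label{smallR}
\int_0^T\n{A_t(\phi)h}_{(R)}\,dt
\leq\tfrac14\n{P_{\leq R}h}_{H^s}+\tfrac14R^2\n{P_{>R}h}_{H^{s-2}}
\leq\tfrac12\n{h}_{(R)} .
\end{equation}

By \eqref{duhamel}, Lemma \ref{lem:chain} applies to $z=P_{\leq N}u$ with
$g=P_{\leq N}F(u)\in C([0,T];H^s)$. We estimate the source term by Proposition
\ref{prop:multi}, and the integral by Fubini's theorem and \eqref{smallR}. The
result is
\[
\int_0^T\n{F(P_{\leq N}u)}_{(R)}\,dt
\leq C\n{u_0}_{H^s}^p+\frac12\int_0^T\n{F(u)}_{(R)}\,dt,
\]
with $C$ independent of $N$ and $R$. For each $t$, $F(P_{\leq N}u(t))$ tends to
$F(u(t))$ in $H^{s-2}$ as $N\to\infty$. By Fatou's lemma we may therefore drop
$P_{\leq N}$ on the left. The integral on the right is finite, because
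$F(u)\in C([0,T];H^{s-2})$. Absorbing it and letting $R\to\infty$, we find
\[
\n{F(u)}_{L^1_TH^s}\leq2C\n{u_0}_{H^s}^p .
\]
Now Lemma \ref{lem:chain} applies to $z=u$ and yields \eqref{volterra}.
\end{proof}

\section{Sobolev Multilinear Estimates}\label{sec:est}

In this section $L^aL^r$ stands for $L^a([0,1];L^r(\Lambda^d))$. Our tool is the
following Strichartz estimate, proved in the appendix.

\begin{lemma}\label{lem:str}
Let $2\leq a<\infty$ and $2\leq r\leq\infty$ satisfy $\frac d2-\frac dr>\frac4a$.
If $M$ is dyadic and $u$ is a free wave whose spectrum has diameter $O(M)$, then
\[
\n{u}_{L^aL^r}\lesssim M^{\frac d2-\frac dr-\frac2a}\n{u}_{L^2}.
\]
\end{lemma}

We now choose exponents. Put
\[
\al=\frac2{p-1}=\frac d2-s,\qquad \nu=\max(2-s,0).
\]
We have $s>1\geq\al$. Moreover $(p-1)(s-1)$ is a positive integer, so
$2s-2\geq\al$. Hence
\begin{equation}\label{room}
\frac d4=\frac{s+\al}2>\al,\qquad s-\nu\geq\al,\qquad \frac d2-\nu\geq2\al .
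\end{equation}
For a small $\ve=\ve(d,p)>0$, define $q$, $m$ and $\theta$ by
\[
\frac4q=\al+(p-2)\ve,\qquad \frac2m=\al-\ve,\qquad \theta=s-(p-2)\ve .
\]
Then $\frac2q+\frac{p-2}m=1$. By \eqref{room}, if $\ve$ is small enough, then
$\theta>\nu$ and Lemma \ref{lem:str} applies to the pairs
\[
(a,r)=(q,4),\quad(m,\infty),\quad(m,d/\nu).
\]
The corresponding powers of $M$ are $\theta/2$, $s+\ve$ and $s+\ve-\nu$. Here
$d/\nu=\infty$ if $\nu=0$.

Partition frequency space into a grid of cubes $Q$ of dyadic side $M$, and write
$u_Q$ for the Fourier projection of a free wave $u$ to $Q$. Since $q\geq2$,
Minkowski's inequality and Lemma \ref{lem:str} give, for any weights
$\omega_Q\geq0$,
\begin{equation}\label{cubes}
\Big\Vert\Big(\sum_Q\omega_Q\n{u_Q(t)}_{L^4}^2\Big)^{1/2}\Big\Vert_{L^q[0,1]}
\lesssim M^{\theta/2}\Big(\sum_Q\omega_Q\n{u_Q}_{L^2}^2\Big)^{1/2}.
\end{equation}

\subsection{Frequency-Localized Estimates}

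\begin{lemma}\label{lem:block}
Let $\sigma\in\{s-2,s\}$, and let $L_1,\dots,L_{p-2}\leq K$ be dyadic. Let
$u=P_{>K/2}u$, $v=P_Kv$ and $w_j=P_{L_j}w_j$ be free waves in $L^2$ with bounded
spectra. Then
\begin{equation}\label{block}
\n{uvw_1\cdots w_{p-2}}_{L^1_1H^\sigma}\lesssim
\n{u}_{H^\sigma}\n{v}_{H^s}\prod_{j=1}^{p-2}\Big(\frac{L_j}K\Big)^{\ve}\n{w_j}_{H^s}.
\end{equation}
\end{lemma}

\begin{proof}
Put $W=w_1\cdots w_{p-2}$, $L=\max_jL_j$ and $n=m/(p-2)$, so that
$\frac2q+\frac1n=1$. The spectrum of $W$ lies in $[\xi]\leq(p-2)L$. By H\"older's
inequality and Lemma \ref{lem:str},
\begin{equation}\label{W}
\n{W}_{L^nL^\infty}+L^\nu\n{W}_{L^nL^{d/\nu}}\lesssim
B:=\prod_jL_j^{\ve}\n{w_j}_{H^s}.
\end{equation}
For the second norm, we placed one factor with $L_j=L$ in $L^mL^{d/\nu}$ and the
others in $L^mL^\infty$. The right side of \eqref{block} is comparable to
$K^\theta B\n{u}_{H^\sigma}\n{v}_{L^2}$.

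\smallskip
\emph{High output frequencies.}
Decompose $u$ using cubes of side $K$. In each cube with $u_Q\neq0$, pick $\xi_Q$
with $[\xi_Q]>K/2$. Every $\xi$ within $O(K)$ of $Q$ with $[\xi]>K/2$ satisfies
$[\xi]\sim[\xi_Q]$. The spectrum of $u_QvW$ lies within $O(K)$ of $Q$, so these
spectra have bounded overlap. At each time, therefore,
\[
\n{P_{>K}(uvW)}_{H^\sigma}\lesssim
\Big(\sum_Q[\xi_Q]^{2\sigma}\n{u_Q}_{L^4}^2\Big)^{1/2}\n{v}_{L^4}\n{W}_{L^\infty}.
\]
Apply H\"older's inequality in $t$ with exponents $q,q,n$. By \eqref{cubes}, Lemma
\ref{lem:str} and \eqref{W},
\[
\n{P_{>K}(uvW)}_{L^1_1H^\sigma}\lesssim K^\theta B\n{u}_{H^\sigma}\n{v}_{L^2}.
\]

\smallskip
\emph{Low output frequencies.}
In $P_{\leq K}(uvW)$ we may replace $u$ by $P_{\leq pK}u$, and then
$K^\sigma\n{u}_{L^2}\sim\n{u}_{H^\sigma}$. For dyadic $M$ with $L\leq M\leq K$,
put $y_M=P_{\leq pM}(uv)$. Decompose both $u$ and $v$ using cubes of side $M$. A
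product $u_Qv_{Q'}$ contributes to $y_M$ only if $Q'$ is within $O(M)$ of $-Q$.
Each cube has $O(1)$ such partners, so Cauchy--Schwarz and \eqref{cubes} give
\begin{equation}\label{yM}
\n{y_M}_{L^{q/2}L^2}\lesssim M^\theta\n{u}_{L^2}\n{v}_{L^2}.
\end{equation}
We have $P_{\leq M}(uvW)=P_{\leq M}(y_MW)$. Split $P_{\leq K}$ as
$P_{\leq L}+\sum_{L<M\leq K}P_M$. On the first piece use the dual Sobolev
embedding $L^b\subset H^{-\nu}$, where $\frac1b=\frac12+\frac\nu d$. This gives
\[
\n{P_{\leq K}(uvW)}_{H^{-\nu}}\lesssim\n{y_L}_{L^2}\n{W}_{L^{d/\nu}}
+\sum_{L<M\leq K}M^{-\nu}\n{y_M}_{L^2}\n{W}_{L^\infty}.
\]
Integrate in $t$ and use \eqref{W} and \eqref{yM}. Since $\sigma\geq-\nu$ and
$\theta>\nu$,
\begin{align*}
\n{P_{\leq K}(uvW)}_{L^1_1H^\sigma}
&\lesssim K^{\sigma+\nu}\sum_{L\leq M\leq K}M^{\theta-\nu}B\n{u}_{L^2}\n{v}_{L^2}\\
&\lesssim K^\theta B\n{u}_{H^\sigma}\n{v}_{L^2}.\qedhere
\end{align*}
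\end{proof}

\subsection{Summation over Frequencies}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:multi}}]
By \eqref{product} and Fatou's lemma, we may assume that each $u_j$ has finitely
many nonzero dyadic pieces. Normalize the $p$ norms on the right side to be $1$,
and put
\[
c_N=\n{P_Nu_1}_{H^\sigma}+\sum_{j\geq2}\n{P_Nu_j}_{H^s},\qquad
b_K=\sum_{L\leq K}\Big(\frac LK\Big)^{\ve}c_L .
\]
Then $c_K\leq b_K$, and Young's inequality gives
$\sum_Kb_K^2\lesssim\sum_Nc_N^2\lesssim1$.

Expand $u_1\cdots u_p=\sum P_{N_1}u_1\cdots P_{N_p}u_p$. Sort each tuple
$(N_1,\dots,N_p)$ in decreasing order, breaking ties by the index. This divides
the sum into $p!$ parts. Fix one part. Let $u_i$ be the factor that comes first,
let $K$ be the second frequency, and let $L_1,\dots,L_{p-2}\leq K$ be the
remaining ones. Summing in $N_i$ before taking norms produces $u=P_{>K/2}u_i$ or
$u=P_{>K}u_i$. Each resulting term has the form treated in Lemma \ref{lem:block},
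and its $L^1_1H^\sigma$ norm is
\[
\lesssim c_K\prod_{j=1}^{p-2}\Big(\frac{L_j}K\Big)^{\ve}c_{L_j}.
\]
This is immediate if $i=1$. If $i\neq1$, it follows from
$\n{u}_{H^\sigma}\lesssim K^{\sigma-s}$ and from
$\n{P_Nu_1}_{H^s}\leq K^{s-\sigma}c_N$ for $N\leq K$. The sum over the $L_j$ and
$K$ is at most $\sum_Kb_K^{p-1}$, which is $O(1)$ because $p-1\geq2$.
\end{proof}

\appendix
\section{Miscellaneous Lemmas}

The two arguments below are classical. We give them so that the proof of Theorem
\ref{thm:main} is complete.

\begin{lemma}\label{lem:product}
Estimate \eqref{product} holds.
\end{lemma}

\begin{proof}
Recall that $\al=\frac2{p-1}$, so that $H^s\subset L^{d/\al}$. If $s\leq2$, use
H\"older's inequality and the dual embedding $L^{d/(p\al)}\subset H^{s-2}$.

If $s>2$, then $d>4$. By density we may take each $\hat f_j$ bounded with compact
support, and we may replace $\hat f_j$ by $|\hat f_j|$. Let $[D]$ be the Fourier
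multiplier with symbol $[\xi]$. Since
$[\xi_1+\dots+\xi_p]^{s-2}\lesssim\sum_j[\xi_j]^{s-2}$, Plancherel's theorem and
H\"older's inequality give
\[
\n{f_1\cdots f_p}_{H^{s-2}}\lesssim
\sum_j\n{[D]^{s-2}f_j}_{L^{2d/(d-4)}}\prod_{k\neq j}\n{f_k}_{L^{d/\al}}.
\]
The embedding $H^2\subset L^{2d/(d-4)}$ finishes the proof.
\end{proof}

Deriving periodic Strichartz estimates from Weyl sums is due to Bourgain
\cite{Bou}. We use the standard lattice form of Weyl differencing; compare
\cite[Section 3]{DGGM}.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:str}}]
Let $k(t)$ be the $L^\infty$ norm of the convolution kernel of
$e^{(M^{-2}+it)\partial_x^2}$ on the one-dimensional domain $\Lambda$. We first
show that
\begin{equation}\label{moment}
\int_{-1}^1k(t)^\beta\,dt\lesssim M^{\beta-2}\qquad(\beta>4).
\end{equation}
On $\R$ this follows from $k(t)=(4\pi|M^{-2}+it|)^{-1/2}$.

On $\T$ the kernel is a constant multiple of
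$S=\sum_{n\in\Z}e^{-n^2/M^2}e^{i(nx-n^2t)}$. Expand $|S|^2$ with indices $n+h$ and
$n$, and apply Poisson summation in $n$:
\[
|S|^2\leq\sum_he^{-h^2/(2M^2)}\Big|\sum_ne^{-2(n+h/2)^2/M^2}e^{-2inht}\Big|
\lesssim M\sum_{y\in\Gamma_t}e^{-|y|^2/2}.
\]
Here $\Gamma_t=\{(h/M,\,M(ht+\pi l)):h,l\in\Z\}$ is a planar lattice of covolume
$\pi$. Let $\lambda=\lambda(t)$ be the length of its shortest nonzero vector.
Clearly $\lambda\geq1/M$, and $\lambda\leq2$ by Minkowski's theorem. The lattice
lies on parallel lines at distance $\pi/\lambda\geq\pi/2$ from each other, with
spacing $\lambda$ along each line. The last sum is therefore $O(1/\lambda)$, and
\[
k(t)^2\lesssim M/\lambda(t).
\]

If $\lambda(t)\leq\mu\leq2$, then $\operatorname{dist}(ht,\pi\Z)\leq\mu/M$ for
some integer $h$ with $1\leq h\leq\mu M$. For each $h$, the set of such
$t\in[-1,1]$ has measure at most $2\mu/M$. Hence $\lambda(t)\leq\mu$ on a set of
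measure at most $2\mu^2$. Summing over powers of two $\mu\in[1/M,2]$ gives
\[
\int_{-1}^1k(t)^\beta\,dt\lesssim M^{\beta/2}\sum_\mu\mu^{2-\beta/2}
\lesssim M^{\beta-2},
\]
which is \eqref{moment}.

Now let $\mathcal Tf(t)=e^{it\Delta}e^{\Delta/(2M^2)}f$ for $0\leq t\leq1$. Then
$\mathcal T\mathcal T^*$ is convolution in time with $e^{(M^{-2}+it)\Delta}$. The
latter operator has norm at most $1$ on $L^2$, and at most $k(t)^d$ from $L^1$ to
$L^\infty$. By interpolation, its norm from $L^{r'}$ to $L^r$ is at most
$k(t)^{d(1-2/r)}$. Young's inequality in time and \eqref{moment}, with
$\beta=a(\frac d2-\frac dr)>4$, give
\[
\n{\mathcal T}_{L^2\to L^aL^r}\leq\Big(\int_{-1}^1k(t)^\beta\,dt\Big)^{1/a}
\lesssim M^{\frac d2-\frac dr-\frac2a}.
\]

If $f$ has spectrum in $|\xi|\lesssim M$, then $e^{it\Delta}f=\mathcal Tg$ with
$g=e^{-\Delta/(2M^2)}f$, and $\n{g}_{L^2}\lesssim\n{f}_{L^2}$. This proves the
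lemma for such $f$. A spectrum elsewhere is moved to the origin by the Galilean
identity
\[
\big|e^{it\Delta}(e^{i\xi_0\cdot x}f)(x)\big|=\big|(e^{it\Delta}f)(x-2t\xi_0)\big|,
\]
where $\xi_0$ is a point of that spectrum. Complex conjugation covers
$e^{-it\Delta}f$.
\end{proof}

\end{document}
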